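\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{On Removing Odd Cycles from Graphs Without Hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $n$-vertex $C_6$-free graph with $o(n^{7/3})$ copies of
$C_7$ can be made $\{C_3,C_5\}$-free by deleting $o(n^{4/3})$ edges, and
similarly for longer odd cycles. The result holds uniformly for graphs with
few paths of length three between any two vertices. For that class it is best
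possible, since the copies of $C_7$ themselves cannot always be removed.
Whether they can be removed from $C_6$-free graphs, a problem of Conlon,
remains open. The proofs use limits of random-walk operators, and the
constructions combine Behrend's method with the moment curve.
\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{emoval} lemmas say that a graph with few copies of a pattern
loses all of them when a few well-chosen edges are deleted. The triangle case,
due to Ruzsa and Szemer\'edi \cite{RS}, implies Roth's theorem. In its usual
form the statement is empty for graphs with $o(n^2)$ edges, and sparse
versions typically assume that the graph lies inside a random or pseudorandom
host (see the survey \cite{Conlon}). Conlon, Fox, Sudakov and Zhao \cite{CFSZ}
found that a forbidden subgraph can take the place of the host: a $C_4$-free
graph with $o(n^{5/2})$ copies of $C_5$ can be made $C_5$-free by deleting
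$o(n^{3/2})$ edges. This has consequences for hypergraphs of large girth and
for equations in Sidon sets.

The next case is that of $C_6$-free graphs, which have $O(n^{4/3})$ edges.
Conlon \cite[Problem 4.7]{Conlon} asks for a proof that such a graph, if it
has $o(n^{7/3})$ copies of $C_7$, can be made $C_7$-free by deleting
$o(n^{4/3})$ edges. It is useful to place both cases in one family. Call a
graph \emph{$(h,g)$-thin} if for any two vertices $u,v$, possibly equal, there
are at most $g$ non-backtracking walks of length $h$ from $u$ to $v$. Thus
$C_4$-free graphs are $(2,1)$-thin, and graphs of girth greater than $2h$ are
$(h,1)$-thin. An $(h,g)$-thin graph on $n$ vertices has average degree $O(d)$,
where
\begin{equation}\label{eq:d}
 d\triangleq (gn)^{1/h}.
\end{equation}
The general question is for which odd $\ell$ and $L$ a thin graph with
$o(d^L)$ copies of $C_L$ can be made $C_\ell$-free by deleting $o(nd)$ edges.

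Earlier work concerns mostly $h=2$. Prendiville \cite{Prendiville} gave a
Fourier-analytic treatment of Sidon sets, which was extended to
$K_{s,t}$-free sets in \cite{JPX}. For $h\ge3$, Tung \cite{Tung} obtained
partial results on equations in $B_h$ sets, and records the removal problem
for $C_{2h}$-free graphs as open. Removal lemmas in which one graph is counted
and another is removed were studied for dense graphs in \cite{GSW}.

Our aim is to treat $h\ge3$. We show that the answer to the general question
is positive, uniformly in $g\le n^{1/(4h)}$, whenever $L>2h$ and
$L-\ell\ge h-2$. We deduce that for odd $L\ge7$, a $C_6$-free graph with
$o(n^{L/3})$ copies of $C_L$ is within $o(n^{4/3})$ edges of having no shorter
odd cycle. We then show that the uniform statement is false for $\ell=L$ and
every $h\ge3$. For $h=3$ it fails however slowly $g$ grows. Together, these
results settle the uniform question for $h\in\{3,4\}$, all odd $L>2h$ and all
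odd $\ell\le L$. They do not settle Conlon's problem itself, which has
$\ell=L=7$. They prove its conclusion with $C_3$ and $C_5$ in place of $C_7$,
and they show that an argument for $C_7$ cannot be uniform in $g$.
Table~\ref{tab:summary} collects the statements.

Section~\ref{sec:prelim} fixes notation and gives the basic estimates for thin
graphs. The removal lemmas are proved in Section~\ref{sec:removal}, and the
graphs for which removal fails are built in Section~\ref{sec:constructions}.
Section~\ref{sec:conclusion} reviews what is known and what is left.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and logarithms are natural. A walk is
\emph{non-backtracking} if it never uses the same edge in two consecutive
steps. Throughout, $h\ge2$, $g\ge1$, and $d$ is given by \eqref{eq:d}. Implied
constants may depend on $h,\ell,L,\epsilon$, but never on $n$ or $g$.

For an operator $T$ between Hilbert spaces, $\|T\|$ is the operator norm and
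$\|T\|_p$ is the Schatten norm, that is, the $\ell_p$ norm of the singular
values. We use the following standard facts \cite{Simon}. The norm $\|T\|_p$
is non-increasing in $p$, and
$|\tr(T_1\cdots T_s)|\le\prod_a\|T_a\|_{p_a}$ when $\sum_a1/p_a=1$. A product
of $k$ operators with finite $\|\cdot\|_{2k}$ is Hilbert--Schmidt, so on $L^2$
spaces it has a square-integrable kernel. Finally, if $\|T\|_p<\infty$ with
$p<\infty$, and $E_r,E'_r$ are orthogonal projections increasing to the
identity, then $\|E_rTE'_r-T\|_p\to0$.

\subsection{Degrees and Walks in Thin Graphs}

\begin{lemma}\label{lem:degrees}
An $(h,g)$-thin graph on at most $n$ vertices has at most $2nd$ edges.
Moreover, for every $\epsilon>0$ there is $\Delta=\Delta(h,\epsilon)$ such
that, if $d\ge4/\epsilon$, at most $\epsilon nd$ of its edges meet a vertex of
degree greater than $\Delta d$.
\end{lemma}

\begin{IEEEproof}
At most $gn=d^h$ non-backtracking walks of length $h$ start at any vertex.
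Hence no subgraph has minimum degree greater than $d+1$, and there are at most
$n(d+1)\le2nd$ edges.

The set $U$ of vertices of degree greater than $\Delta d$ therefore has size
at most $4n/\Delta$. Suppose that more than $\epsilon nd$ edges meet $U$.
Choose an end in $U$ for each of them. This gives a bipartite graph with a
copy of $U$ on the left and a copy of the whole vertex set on the right.
Repeatedly delete left vertices of degree less than $\epsilon\Delta d/8$ and
right vertices of degree less than $\epsilon d/2$. At most $\epsilon nd$ edges
are lost, so some remain. If $\Delta\ge4$, a remaining left vertex starts at
least $(\epsilon\Delta d/8)(\epsilon d/4)^{h-1}$ non-backtracking walks of
length $h$, and these project to distinct non-backtracking walks in the
original graph. For large $\Delta$ this number exceeds $d^h$, a contradiction.
\end{IEEEproof}

\begin{lemma}\label{lem:walks}
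Let $A$ be the adjacency matrix of an $(h,g)$-thin graph on at most $n$
vertices, with all degrees between $2$ and $\Delta d$. With constants
depending also on $\Delta$ and $t$, the following hold.
\begin{enumerate}
\item $A^h=B+R$, where the entries of $B$ lie in $[0,g]$, and the entries of
$R$ are non-negative with sum $O(nd^{h-1})$.
\item $A^{2t}(u,u)=O(g\,d^{\,2t-\min\{t,h\}})$ for every vertex $u$ and every
$t\ge1$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $B_l(u,v)$ count the non-backtracking walks of length $l$ from $u$ to $v$.
For $l<h$, fix two non-backtracking walks of length $h-l$ that leave $v$ by
different edges. Every walk counted by $B_l(u,v)$ can be continued by one of
them. Thus the entries of $B_l$ are at most $2g$ for all $l\le h$. Its row
sums are at most $(\Delta d)^l$.

Cancelling backtracks reduces a walk of length $t$ to a non-backtracking walk
of some length $t-2i$. At most $2^t(\Delta d)^i$ walks have a given reduction.
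Indeed, in the universal covering tree exactly $i$ steps move away from the
final vertex, and the other steps are forced. So, entrywise,
\[ A^t\le 2^t\sum_{0\le i\le t/2}(\Delta d)^iB_{t-2i}. \]
Take $B=B_h$. Then $R$ is bounded by the terms with $i\ge1$, which gives the
first claim. For $t\le h$, each row of $(\Delta d)^iB_{t-2i}$ has sum of
squares at most $2g(\Delta d)^t$, so $A^{2t}(u,u)=O(gd^t)$. For $t>h$, use
$A^{2t}(u,u)\le\|A\|^{2t-2h}A^{2h}(u,u)$ and $\|A\|\le\Delta d$.
\end{IEEEproof}

\subsection{Systems of Cycles}

\begin{definition}
An \emph{$\ell$-system} consists of disjoint vertex sets
$V_0,\dots,V_{\ell-1}$ and a family of pairwise edge-disjoint cycles
$v_0v_1\cdots v_{\ell-1}$ with $v_i\in V_i$. Its $i$-th \emph{layer} is the
bipartite graph formed by the edges of these cycles between $V_i$ and
$V_{i+1}$. Indices are taken modulo $\ell$.
\end{definition}

\begin{lemma}\label{lem:system}
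A graph that cannot be made $C_\ell$-free by deleting at most $e$ edges
contains an $\ell$-system with at least $e/\ell^{\ell+1}$ cycles.
\end{lemma}

\begin{IEEEproof}
A maximal family of edge-disjoint $\ell$-cycles has more than $e/\ell$
members. Under a random partition of the vertices into $\ell$ sets, each
member has the required form with probability at least $\ell^{-\ell}$.
\end{IEEEproof}

A $C_6$-free graph need not be thin, because it may contain many copies of
$C_4$. We handle this with the following result.

\begin{theorem}[Gy\H{o}ri \cite{Gyori}; see also \cite{KO}]\label{thm:gyori}
Every $C_6$-free bipartite graph has a $C_4$-free subgraph with at least half
of its edges.
\end{theorem}

\section{Removal Lemmas}\label{sec:removal}

We show that a large $\ell$-system with thin layers contains many copies of
$C_L$. Each layer defines a random-walk operator. Counting closed walks bounds
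its Schatten norm of order $2h$, which is enough to count $C_L$ by a
regularity argument, as in \cite{CFSZ} for $h=2$. For $h\ge3$, however, the
reduced graph may itself be sparse, so the dense removal lemma does not apply
to it. We pass to a limit instead. There the bound on walks between
\emph{every} pair of vertices lowers the Schatten order from $2h$ to
$2\lceil h/2\rceil$. For $h=2$ this step corresponds to the $L^2$-bounded
dense model of \cite{Prendiville}.

\subsection{Positivity in the Limit}

Let $\Omega=\prod_{r\ge1}\Sigma_r$ be a product of finite sets. A \emph{cell
of level $r$} is a subset obtained by fixing the first $r$ coordinates. Let
$Y_0,\dots,Y_{\ell-1}$ be jointly distributed random elements of $\Omega$,
with laws $\pi_0,\dots,\pi_{\ell-1}$, and put $Y_\ell=Y_0$. Define
\begin{equation}\label{eq:S}
 S_i:L^2(\pi_{i+1})\to L^2(\pi_i),\qquad
 (S_if)(y)\triangleq\E[f(Y_{i+1})\mid Y_i=y].
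\end{equation}
The next proof uses density points, as does the proof of the dense removal
lemma by Elek and Szegedy \cite{ES}.

\begin{theorem}\label{thm:positive}
Let $\ell\ge3$ and $k\ge1$. If $\|S_0\|_{2k}$ and $\|S_1\|_{2k}$ are finite,
then
\[ \tr\bigl(S_0(S_0^*S_0)^{k-1}S_1S_2\cdots S_{\ell-1}\bigr)>0. \]
\end{theorem}

\begin{IEEEproof}
Let $W=S_0^*S_0S_0^*\cdots$ be the alternating product with $k-1$ factors. It
is a Markov operator from $L^2(\pi)$ to $L^2(\pi_1)$, where $\pi=\pi_1$ for
odd $k$ and $\pi=\pi_0$ for even $k$, and $WW^*=(S_0^*S_0)^{k-1}$. Let $Z$ be
obtained by running the corresponding $k-1$ random steps from $Y_1$, so that
\[ \E[f(Z)\mid Y_0,\dots,Y_{\ell-1}]=(Wf)(Y_1). \]
The operators $S_0W$ and $S_1^*W$ are Hilbert--Schmidt. Let $a_\ell$ and $b$
be their kernels. Then $a_\ell$ is the density of $(Y_0,Z)$ with respect to
$\pi_0\times\pi$, and $b$ is the density of $(Y_2,Z)$ with respect to
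$\pi_2\times\pi$. For $i=\ell-1,\dots,2$, put
\[ a_i(y,z)\triangleq\E[a_{i+1}(Y_{i+1},z)\mid Y_i=y]\ge0 . \]
This is the kernel of $S_i\cdots S_{\ell-1}S_0W$. By cyclicity, the trace in
the statement equals
\begin{equation}\label{eq:inner}
 \iint a_2(y,z)\,b(y,z)\,d\pi_2(y)\,d\pi(z).
\end{equation}

Consider the random sets $F_i=\{z:a_i(Y_i,z)>0\}$ and
$F'=\{z:b(Y_2,z)>0\}$. Conditioning on $Y_i$ gives
\[ \E\int_{\Omega\setminus F_i}a_{i+1}(Y_{i+1},z)\,d\pi(z)
  =\E\int_{\Omega\setminus F_i}a_i(Y_i,z)\,d\pi(z)=0 . \]
So almost surely $\pi(F_{i+1}\setminus F_i)=0$ for $2\le i<\ell$, and hence
$\pi(F_\ell\setminus F_2)=0$.

Call $z$ a density point of a set $F$ if the relative $\pi$-measure of $F$ in
the level-$r$ cell of $z$ tends to $1$ as $r\to\infty$. By martingale
convergence, almost every point of a measurable set is a density point of it.
Since $(Y_0,Z)$ has density $a_\ell$, Fubini's theorem shows that $Z$ is
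almost surely a density point of $F_\ell$. Since $(Y_2,Z)$ has density $b$, it
is almost surely a density point of $F'$ as well. Two sets with a common
density point meet in positive measure. Therefore $\pi(F_2\cap F')>0$ almost
surely, and \eqref{eq:inner} is positive.
\end{IEEEproof}

\subsection{Removal in Thin Graphs}

\begin{theorem}\label{thm:core}
Let $h\ge2$, and let $\ell\ge3$ and $L$ be odd integers with $L>2h$ and
$L-\ell\ge h-2$. For every $\epsilon>0$ there are $\delta>0$ and $n_0$ with
the following property. Let $n\ge n_0$ and $1\le g\le n^{1/(4h)}$. If an
$\ell$-system on at most $n$ vertices has at least $\epsilon nd$ cycles and
all its layers are $(h,g)$-thin, then the union of its layers contains at
least $\delta d^L$ copies of $C_L$.
\end{theorem}

\begin{IEEEproof}
If not, there is a sequence of such systems with $n\to\infty$ and $o(d^L)$
copies of $C_L$. Put
\[ j\triangleq\lceil h/2\rceil,\qquad k\triangleq (L-\ell)/2+1\ge j. \]

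\textbf{Step 1: The operators.}
Apply Lemma~\ref{lem:degrees} to each layer with $\epsilon/(2\ell)$. After
discarding at most $\epsilon nd/2$ cycles, every vertex lies on at most
$\Delta d$ cycles. Next, repeatedly discard a vertex lying on fewer than
$\epsilon d/4$ cycles, together with those cycles. We are left with
$\Theta(nd)$ cycles, and every remaining vertex lies on $\Theta(d)$ of them.

Let $(X_0,\dots,X_{\ell-1})$ be a uniformly random remaining cycle. The law of
$X_i$ gives mass $\Theta(1/n)$ to each vertex of $V_i$. Norms, inner products
and means on $V_i$ refer to this law. Define
$(T_if)(u)=\E[f(X_{i+1})\mid X_i=u]$. The matrices of $T_i$ and $T_i^*$ are
stochastic, with entries $\Theta(1/d)$ on the edges of the $i$-th layer and
$0$ elsewhere.

Let $P$ be either alternating product of $h$ factors $T_i$ and $T_i^*$. Since
$gn=d^h$, Lemma~\ref{lem:walks} gives a constant $K\ge1$ such that
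\begin{align}
 \|T_i\|_{2h}&\le K,\label{eq:schatten}\\
 \max_u|(Pf)(u)|&\le K\|f\|_{L^2},\label{eq:sup}\\
 \langle f,Pf'\rangle&\le K\,\E f\,\E f'+O(1/d)
 \qquad\text{for }0\le f,f'\le1.\label{eq:point}
\end{align}
Indeed, its second part gives
$\tr(T_iT_i^*)^h=O(n\cdot gd^{-h})=O(1)$, which is \eqref{eq:schatten}. It
also gives $n\sum_vP(u,v)^2=O(1)$, so \eqref{eq:sup} follows by
Cauchy--Schwarz. By its first part, the left side of \eqref{eq:point} is at
most
\[ O\Bigl(\frac1{nd^h}\Bigr)
   \Bigl(g\sum_uf(u)\sum_vf'(v)+nd^{h-1}\Bigr), \]
and $\sum_uf(u)=O(n\,\E f)$. For $C\subseteq V_i$, apply \eqref{eq:point} with
$f=\one_C$, taking $f'=\one_C$ for even $h$ and $f'=T_i^*\one_C$ for odd $h$.
This yields
\begin{equation}\label{eq:cell}
 \langle\one_C,(T_iT_i^*)^j\one_C\rangle\le K\Pr(X_i\in C)^2+O(1/d).
\end{equation}

\textbf{Step 2: Closed walks.}
For $1\le k'\le k$ write
\[ \tau_{k'}(T)\triangleq
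   \tr\bigl(T_0(T_0^*T_0)^{k'-1}T_1\cdots T_{\ell-1}\bigr). \]
We claim that $\tau_k(T)\to0$. This trace is a sum over closed walks
$v_0v_1\cdots v_{L-1}$, each of weight $O(d^{-L})$. The vertices
$v_0,\dots,v_{2k-1}$ alternate between $V_0$ and $V_1$, and the others visit
$V_2,\dots,V_{\ell-1}$ once each. Walks without a repeated vertex contribute
$o(1)$ by assumption.

Every other walk has $v_a=v_{a+2t}$ for some $a\ge0$ and $t\ge1$ with
$a+2t\le2k-1$. Fix $a$ and $t$, and cut out the closed walk between these two
positions. By Lemma~\ref{lem:walks}, the total weight of such walks is
$O(gd^{-\min\{t,h\}})\,\tau_{k-t}(T)$. The last trace has $s=L-2t\ge3$
factors, each of rank at most $n\le d^h$. By H\"older's inequality and
\eqref{eq:schatten},
\[ \tau_{k-t}(T)\le K^sn^{\max\{0,\,1-s/(2h)\}}
   \le K^sd^{\max\{0,\,h-s/2\}}\le K^sd^{\min\{t,h\}-1/2}, \]
where we used $L\ge2h+1$. The contribution is thus
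$O(gd^{-1/2})=O(n^{-1/(4h)})$, and the claim follows.

\textbf{Step 3: Regularization.}
We use a spectral form of the regularity lemma, in the manner of
\cite{Szegedy}. Fix $r\ge1$ and let $\eta=1/(4r)$. By \eqref{eq:schatten}, at
most $M=(K/\eta)^{2h}$ singular values of $T_i$ exceed $\eta$. By
\eqref{eq:sup}, the corresponding left and right unit singular vectors are
bounded pointwise by $K\eta^{-h}$. Round their values down to multiples of
$\eta/M$. Listing the rounded values at a vertex gives it a label in a finite
set $\Sigma_r$ that does not depend on $n$. Doing this for every $r$ maps each
$V_i$ to $\Omega=\prod_r\Sigma_r$, and we pull the cells back to $V_i$.

Let $E_r$ denote averaging over the cells of level $r$, and put
$T_{i,r}=E_rT_iE_r$. Each singular vector above moves by at most $\eta/M$
under $E_r$, and the rest of the singular value decomposition has norm at most
$\eta$. Hence
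\begin{equation}\label{eq:approx}
 \|T_i-T_{i,r}\|\le 2\eta+2\eta=1/r .
\end{equation}
Write $\tau_k(T_{\cdot,r})$ for the trace formed from the $T_{i,r}$. Replace
the $L$ factors one at a time, bounding the changed factor by
\eqref{eq:approx} and $2h$ of the others by \eqref{eq:schatten}. We obtain
\begin{equation}\label{eq:count}
 |\tau_k(T)-\tau_k(T_{\cdot,r})|\le LK^{2h}/r .
\end{equation}

\textbf{Step 4: The limit.}
Pass to a subsequence along which the image of $(X_0,\dots,X_{\ell-1})$ in
$\Omega^\ell$ converges in law to some $(Y_0,\dots,Y_{\ell-1})$. This means
that the probability of every product of cells converges. Define $S_i$ by
\eqref{eq:S}, and let $S_{i,r}=E_rS_iE_r$, with averages now taken under the
limit laws $\pi_i$.

The operator $T_{i,r}$ and its adjoint are given by the transition
probabilities between cells of level $r$. These converge to the corresponding
probabilities for $S_{i,r}$ on cells of positive limit mass. A stationary walk
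of bounded length visits any other cell with probability $o(1)$. So, if $f,f'$
depend on finitely many coordinates and $\Pi$ is any fixed composable product
of the $T_{i,r}$ and their adjoints, then $\langle f,\Pi f'\rangle$ converges
to the same expression in the $S_{i,r}$. Also
$\langle f,T_if'\rangle\to\langle f,S_if'\rangle$ by convergence in law. Such
functions are dense, so \eqref{eq:approx} gives $\|S_i-S_{i,r}\|\le1/r$.

Now let $n\to\infty$ in \eqref{eq:cell}, approximating by $T_{i,r}$ and
$S_{i,r}$, and then let $r\to\infty$. For every cell $C$ we get
\[ \langle\one_C,(S_iS_i^*)^j\one_C\rangle\le K\pi_i(C)^2 . \]
Divide by $\pi_i(C)$ and sum over the cells of level $r$ and positive mass.
This gives $\tr(E_r(S_iS_i^*)^jE_r)\le K$ for every $r$, and therefore
\[ \|S_i\|_{2j}^{2j}=\tr(S_iS_i^*)^j\le K. \]
Since $k\ge j$, Theorem~\ref{thm:positive} gives $\tau_k(S)>0$. Since
$L\ge2j$, we also have $\|S_{i,r}-S_i\|_L\to0$, so
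$\tau_k(S_{\cdot,r})\to\tau_k(S)$.

For fixed $r$, the trace $\tau_k(T_{\cdot,r})$ is a finite sum, over closed
sequences of cells, of products of transition probabilities. All terms are
non-negative, and those using only cells of positive limit mass converge to
the terms of $\tau_k(S_{\cdot,r})$. With \eqref{eq:count},
\[ \liminf_{n\to\infty}\tau_k(T)\ge\tau_k(S_{\cdot,r})-LK^{2h}/r . \]
The right side is positive for large $r$, contradicting Step 2.
\end{IEEEproof}

\begin{corollary}\label{cor:thin}
Let $h,\ell,L$ be as in Theorem~\ref{thm:core}. For every $\epsilon>0$ there
are $\delta>0$ and $n_0$ such that, for $n\ge n_0$ and $1\le g\le n^{1/(4h)}$,
every $(h,g)$-thin graph on $n$ vertices with fewer than $\delta d^L$ copies
of $C_L$ can be made $C_\ell$-free by deleting at most $\epsilon nd$ edges.
The same holds, with $d=n^{1/h}$, for graphs with no even cycle of length at
most $2h$.
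\end{corollary}

\begin{IEEEproof}
Otherwise Lemma~\ref{lem:system} gives an $\ell$-system with at least
$\epsilon nd/\ell^{\ell+1}$ cycles. In the first case its layers are subgraphs
of a thin graph. In the second they have girth greater than $2h$, so they are
$(h,1)$-thin. Theorem~\ref{thm:core} gives a contradiction.
\end{IEEEproof}

The case $h=2$, $g=1$, $\ell=L=5$ is the theorem of \cite{CFSZ} quoted in the
introduction.

\subsection{Removal in $C_6$-Free Graphs}

Theorem~\ref{thm:core} requires only the individual layers to be thin. This
lets us forbid $C_6$ alone.

\begin{corollary}\label{cor:c6}
Let $L\ge7$ be odd. From an $n$-vertex $C_6$-free graph with $o(n^{L/3})$
copies of $C_L$ one can delete $o(n^{4/3})$ edges so that no odd cycle of
length less than $L$ remains.
\end{corollary}

\begin{IEEEproof}
Fix an odd $\ell<L$ and $\epsilon>0$, and suppose that $\epsilon n^{4/3}$
deletions cannot destroy all copies of $C_\ell$. Take the $\ell$-system given
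by Lemma~\ref{lem:system}. For each layer in turn, apply
Theorem~\ref{thm:gyori} and keep the cycles whose edge in that layer lies in
the $C_4$-free subgraph. At least a $2^{-\ell}$ fraction of the cycles
survives. Every layer now has girth at least $8$, so it is $(3,1)$-thin.
Theorem~\ref{thm:core} with $h=3$ and $g=1$ gives $\Omega(n^{L/3})$ copies of
$C_L$, a contradiction for large $n$.
\end{IEEEproof}

In particular, $o(n^{7/3})$ copies of $C_7$ allow the removal of $C_3$ and
$C_5$, and $o(n^3)$ copies of $C_9$ allow the removal of $C_7$.

\section{Constructions of Thin Graphs}\label{sec:constructions}

For $h\ge3$, Corollary~\ref{cor:thin} excludes $\ell=L$. We now show that this
case is false. Both constructions start from a Ruzsa--Szemer\'edi graph
\cite{RS} built from a convex set of lattice points, following Behrend
\cite{Behrend}. We keep the dimension bounded. The graph is then polynomially
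sparse, but its walks of length three are still evenly spread.

Fix $h\ge3$, an odd $L>2h$ and an integer $D\ge8$. For an integer $m\ge2$ let
\[ \Gamma\triangleq\Z_{hLm}^D\times\Z_{hLDm^2},\qquad
   X\triangleq\{(\mathbf t,|\mathbf t|^2):
   \mathbf t\in\{0,\dots,m-1\}^D\}\subseteq\Gamma . \]
Then $|X|=m^D$ and $|\Gamma|=\Theta(m^{D+2})$.

\begin{lemma}\label{lem:paraboloid}
Let $z\in\Gamma$, and let $b_1,\dots,b_l$ be non-zero integers with
$\sum_a|b_a|\le hL$.
\begin{enumerate}
\item If $l\ge3$, then $\sum_ab_ax_a=z$ has $O(m^{Dl-D-2})$ solutions in $X$.
\item If $l=2$, it has $O(m^{D-1})$ solutions in $X$ with $x_1\ne x_2$.
\item If $x_0+\dots+x_{L-2}=(L-1)x_{L-1}$ with all $x_i\in X$, then the $x_i$
are all equal.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Write $x_a=(\mathbf t_a,|\mathbf t_a|^2)$. By the choice of moduli, $z$
determines $\sum_ab_ax_a$ as an integer vector. First let $l=2$ and
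$b_1+b_2\ne0$. The identity
\[ b_1b_2|\mathbf t_1-\mathbf t_2|^2
 =(b_1+b_2)\bigl(b_1|\mathbf t_1|^2+b_2|\mathbf t_2|^2\bigr)
  -|b_1\mathbf t_1+b_2\mathbf t_2|^2 \]
determines the length of $\mathbf v=\mathbf t_1-\mathbf t_2$, and $\mathbf v$
determines the solution. By Jacobi's formula, an integer $N\ge1$ is a sum of
eight squares in at most $16\sum_{e\mid N}e^3=O(N^3)$ ways. Choosing $D-8$
coordinates of $\mathbf v$ freely, we get $O(m^{D-2})$ solutions. If $l\ge3$,
two coefficients have the same sign, and fixing the other variables proves the
first claim.

If $l=2$ and $b_1+b_2=0$, then $z$ determines both $\mathbf v$ and
$\langle\mathbf t_2,\mathbf v\rangle$. For $\mathbf v\ne0$ this leaves at most
$m^{D-1}$ choices of $\mathbf t_2$, which proves the second claim. In the
third claim the equation holds over the integers. It implies
$\sum_i|\mathbf t_i-\mathbf t_{L-1}|^2=0$.
\end{IEEEproof}

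Let $G_0$ be the graph on $\Z_L\times\Gamma$ formed by the \emph{basic cycles}
\[ (0,y),\ (1,y+x),\ \dots,\ (L-1,y+(L-1)x),\qquad y\in\Gamma,\ x\in X. \]
We call $x$ the label of the cycle. Its step from part $i$ to part $i+1$ adds
$\beta_ix$, where $\beta_i=1$ for $i\le L-2$ and $\beta_{L-1}=1-L$. Two
vertices lie on at most one basic cycle, since $x\mapsto bx$ is injective on
$X$ for $0<|b|<L$. As $L$ is odd, every $L$-cycle of $G_0$ passes through the
$L$ parts in order. By the third part of Lemma~\ref{lem:paraboloid}, it is a
basic cycle.

\subsection{Construction Based on the Moment Curve for $h=3$}

We keep $G_0$ of bounded size and lift it along the moment curve
$\gamma(t)=(t,t^2,t^3)$ in $\F_p^3$, a standard $B_3$ set. The next lemma is a
known Vandermonde calculation; see, for example, \cite{YD}.

\begin{lemma}\label{lem:moment}
Let $p>3$ be prime, $w_1,w_2,w_3\in\F_p$ and $z\in\F_p^3$. Call
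$(t_1,t_2,t_3)$ non-cancelling if $\sum_{a:t_a=t}w_a\ne0$ for each
$t\in\{t_1,t_2,t_3\}$. Then $\sum_aw_a\gamma(t_a)=z$ has at most $30$
non-cancelling solutions.
\end{lemma}

\begin{IEEEproof}
There are five patterns of equalities among the $t_a$. Fix one and merge equal
variables. This leaves $l\le3$ distinct unknowns with non-zero coefficients.
The Jacobian determinant of the first $l$ equations is $l!$ times the product
of these coefficients times a Vandermonde determinant, so it is non-zero.
Every solution is therefore isolated over the algebraic closure, and
B\'ezout's theorem allows at most $l!\le6$ of them.
\end{IEEEproof}

\begin{theorem}\label{thm:explicit}
For every odd $L\ge7$ there are $c,C>0$ such that the following holds for all
$g\ge C$ and all $n\ge n_0(g,L)$. With $d=(gn)^{1/3}$, some $(3,g)$-thin graph
on $n$ vertices contains at least $cnd$ edge-disjoint copies of $C_L$, but at
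most $Cd^L/g$ copies in total.
\end{theorem}

\begin{IEEEproof}
Take $h=3$ and $D=8$. For $x\in X$ and $0\le i\le L-2$, let the weights
$w_{x,i}$ be distinct powers of $4$, and put
$w_{x,L-1}=-\sum_{i\le L-2}w_{x,i}$. For integers $n_{x,i}$ we then have
\begin{equation}\label{eq:weights}
 \sum_{x,i}n_{x,i}w_{x,i}\ne0\qquad\text{whenever }
 1\le\sum_{x,i}|n_{x,i}|\le3 .
\end{equation}
To see this, write the sum as a combination of distinct powers of $4$ with
coefficients $n_{x,i}-n_{x,L-1}\in[-3,3]$. It vanishes only if $n_{x,i}$ is
independent of $i$ for each $x$, which is impossible since $L>3$. For every
prime $p$ that is large in terms of $m$ and $L$, \eqref{eq:weights} also holds
modulo $p$.

The vertex set of $G$ is $\Z_L\times\Gamma\times\F_p^3$. For every vertex of
part $0$, every $x\in X$ and every $t\in\F_p$, add the cycle starting at that
vertex whose step from part $i$ to part $i+1$ adds
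\[ (\beta_ix,\ w_{x,i}\gamma(t)). \]
The steps sum to zero, so this is indeed a cycle. An edge determines its label
$(x,t)$ and the starting vertex. Hence these $|\Gamma||X|p^4$ cycles are
edge-disjoint.

Consider a non-backtracking walk of length three between two given vertices.
There are at most eight choices for the directions $\sigma_a\in\{\pm1\}$ of its
steps, and they determine the layers $i_a$ used. The labels $(x_a,t_a)$ satisfy
\[ \sum_{a=1}^3\sigma_a\beta_{i_a}x_a=z,\qquad
   \sum_{a=1}^3\sigma_aw_{x_a,i_a}\gamma(t_a)=z' \]
for fixed $z,z'$. By Lemma~\ref{lem:paraboloid}, the first equation has
$O(m^{14})$ solutions. By \eqref{eq:weights}, a solution of the second can be
cancelling only if two steps have the same layer, the same label and opposite
directions. These cannot be the first and third steps, because the second step
would then stay inside one part. They cannot be consecutive, because the walk
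does not backtrack. So Lemma~\ref{lem:moment} applies, and $G$ is
$(3,C_1m^{14})$-thin for some $C_1=C_1(L)$.

An $L$-cycle of $G$ passes through the parts in order and projects to a basic
cycle. Its labels thus have the form $(x,t_i)$ with
$\sum_iw_{x,i}\gamma(t_i)=0$. After choosing the starting vertex, $x$ and
$t_3,\dots,t_{L-1}$, there are at most $30$ choices for $t_0,t_1,t_2$, by
\eqref{eq:weights} and Lemma~\ref{lem:moment}. So $G$ has at most
$30|\Gamma||X|p^L=O(m^{18}p^L)$ copies of $C_L$.

Finally, take the largest $m$ with $C_1m^{14}\le g$, choose $p$ by Bertrand's
postulate so that $n/8\le L|\Gamma|p^3\le n$, and add isolated vertices. Then
$d=\Theta(m^8p)$. There are $\Theta(nd)$ edge-disjoint copies of $C_L$, and
$O(m^{18-8L}d^L)=O(d^L/g)$ copies in total.
\end{IEEEproof}

\begin{corollary}\label{cor:slow}
Let $L\ge7$ be odd and let $\omega(n)\to\infty$. For some function
$g=g(n)\le\omega(n)$ and all large $n$, there are $(3,g)$-thin graphs on $n$
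vertices with $o(d^L)$ copies of $C_L$ that need $\Omega(nd)$ edge deletions
to become $C_L$-free.
\end{corollary}

\begin{IEEEproof}
Let $g(n)\to\infty$ so slowly that $g(n)\le\omega(n)$ and $n\ge n_0(g(n),L)$
for large $n$, and apply Theorem~\ref{thm:explicit}.
\end{IEEEproof}

\subsection{Construction Based on Random Sampling for $h\ge3$}

Once $g\ge\log n$, we can arrange that there are no copies of $C_L$ besides
the edge-disjoint ones. We control the walks with the disjointness argument of
Erd\H{o}s and Tetali \cite{ET}.

\begin{theorem}\label{thm:random}
Let $h\ge3$ and let $L>2h$ be odd. For all large $n$ and
$\log n\le g\le n^{1/(4h)}$, there is an $(h,g)$-thin graph on $n$ vertices
with $\Omega(nd)$ edges in which every edge lies in exactly one copy of $C_L$.
\end{theorem}

\begin{IEEEproof}
Take $D=4h$ and the largest $m$ with $L|\Gamma|\le n$. Then
$n=\Theta(m^{D+2})$ and $m\le n^{1/(4h)}$. Keep each basic cycle independently
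with probability $\rho=cd/m^D=o(1)$, where the constant $0<c\le1$ is chosen
below. Until then, implied constants do not depend on $c$. With probability
$1-o(1)$ we keep at least $c|\Gamma|d/2$ cycles. In any union of basic cycles
every edge lies in exactly one $C_L$, so it remains to ensure thinness.

An \emph{$l$-chain} from $u$ to $v$ is a sequence
$u=v_0,Z_1,v_1,\dots,Z_l,v_l=v$, where $v_{a-1}$ and $v_a$ are distinct
vertices of the basic cycle $Z_a$, and $Z_a\ne Z_{a+1}$. It is \emph{simple}
if all the $Z_a$ are distinct, and it \emph{survives} if they are all kept.
Once the parts containing the $v_a$ are fixed, a chain from $u$ is determined
by its labels. These satisfy an equation $\sum_ab_ax_a=z$ with $0<|b_a|<L$,
and consecutive labels differ. Let $\lambda_l$ be the largest expected number
of surviving simple $l$-chains between two given, possibly equal, vertices.
Lemma~\ref{lem:paraboloid} gives
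\[ \lambda_l=O(d^lm/n)=O(gm/d)=O(n^{-1/(2h)})\quad(2\le l<h),
   \qquad \lambda_h=O(c^hg). \]

In particular, with probability $1-o(1)$ at most $n$ closed simple chains with
$2\le l<h$ survive. Discard all their cycles, which is a negligible loss.
Every remaining chain with $l\le h$ is now simple. Indeed, suppose that
$Z_a=Z_{a'}$ with $a'-a>0$ minimal. The simple subchain from $v_a$ to
$v_{a'-1}$ is either closed or can be closed by adding $Z_a$, and the result
has fewer than $h$ cycles.

For given $u$ and $v$, the probability that $q$ simple $l$-chains with
pairwise disjoint sets of cycles survive is at most $\lambda_l^q/q!$. For
$2\le l<h$ put $q_l=6h$, which makes this probability $O(n^{-3})$. Suppose for
now that $q_h\ge1$ has the same property. Then with probability $1-o(1)$ no
pair $u,v$ has $q_l$ such chains, for any $2\le l\le h$.

Let $N_l$ be the largest number of remaining chains with at most $l$ cycles
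between two given vertices, counting the empty chain. Then $N_1=1$. Every
$l$-chain from $u$ to $v$ shares a cycle with a fixed maximal disjoint family,
which involves fewer than $lq_l$ cycles. At most $L^2N_{l-1}^2$ of these
chains have a given cycle in a given position. Therefore
\[ N_l\le N_{l-1}+l^2L^2q_lN_{l-1}^2 . \]
It follows that $2^hN_h\le C_2q_h$, with $C_2$ depending only on $h$ and $L$.
Take $q_h=\lfloor g/C_2\rfloor$. Since $g\ge\log n$, a small enough $c$ gives
$(e\lambda_h/q_h)^{q_h}\le n^{-3}$, as required.

Split a non-backtracking walk of length $h$ into maximal segments lying in one
basic cycle. As $h<L$, each segment has distinct ends, so this produces a
chain with at most $h$ cycles. Each chain arises from at most $2^h$ walks.
Hence at most $2^hN_h\le g$ such walks join any two vertices.
\end{IEEEproof}

\begin{corollary}\label{cor:sharp}
Let $h\in\{3,4\}$, and let $3\le\ell\le L$ be odd with $L>2h$. The removal
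statement for $(h,g)$-thin graphs in Corollary~\ref{cor:thin} holds if and
only if $\ell<L$. For general $h\ge2$ and odd $\ell=L>2h$, it holds if and
only if $h=2$.
\end{corollary}

\begin{IEEEproof}
The positive cases satisfy $L-\ell\ge h-2$. For the negative ones, the graphs
of Theorem~\ref{thm:random} have $O(nd)=o(d^L)$ copies of $C_L$ and need
$\Omega(nd)$ deletions.
\end{IEEEproof}

\begin{remark}
Neither construction is $C_6$-free, and in both the failure of removal needs
$g\to\infty$. They are not counterexamples to Conlon's problem.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We studied the removal of odd cycles from graphs with few walks of length $h$
between any two vertices. For $h=2$, a shortage of copies of $C_L$ lets one
remove $C_L$ itself. For $h=3$ and $h=4$ it lets one remove every shorter odd
cycle, but not $C_L$. The positive statement for $h=3$ applies to all
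$C_6$-free graphs. Table~\ref{tab:summary} lists the cases.

\begin{table}[h]
\centering
\caption{Do $o(d^L)$ copies of $C_L$ allow the removal of $C_\ell$ by $o(nd)$
deletions? Here $\ell,L$ are odd and $L>2h$.}
\label{tab:summary}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
\hline\hline
Graphs & $d$ & Lengths & Answer & Location\\
\hline
$C_6$-free ($h=3$) & $n^{1/3}$ & $\ell<L$ & yes & Corollary~\ref{cor:c6}\\
No even cycle of length $\le2h$ & $n^{1/h}$ & $\ell\le L-h+2$ & yes
 & Corollary~\ref{cor:thin}\\
$(h,g)$-thin, $g\le n^{1/(4h)}$ & $(gn)^{1/h}$ & $\ell\le L-h+2$ & yes
 & Corollary~\ref{cor:thin}\\
$(3,g)$-thin, $g\to\infty$ slowly & $(gn)^{1/3}$ & $\ell=L$ & no
 & Corollary~\ref{cor:slow}\\
$(h,g)$-thin, $h\ge3$, $\log n\le g\le n^{1/(4h)}$ & $(gn)^{1/h}$ & $\ell=L$
 & no & Theorem~\ref{thm:random}\\
\hline\hline
\end{tabular}
\end{table}

Three questions remain.
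\begin{enumerate}
\item Does $C_7$-removal hold in $C_6$-free graphs? By
Theorem~\ref{thm:positive} with $k=1$, it would suffice to show that the limit
operators of Section~\ref{sec:removal} are Hilbert--Schmidt when the layers
have girth at least $8$. A counterexample would need graphs of girth at least
$8$ with $\Omega(n^{4/3})$ edges for which this fails, and we know of none.
\item Is the condition $L-\ell\ge h-2$ necessary when $h\ge5$?
\item How does $\delta$ depend on $\epsilon$ in Theorem~\ref{thm:core}? Our
proof uses compactness and gives no estimate.
\end{enumerate}

\end{document}
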